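\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\step}[1]{\medskip\noindent{\em #1}}

\title{The chromatic spectrum of Steiner and Kirkman triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\em chromatic number} of a Steiner triple system is the least number of colours needed to colour its points so that no triple is monochromatic. Let $f(v)$ be the largest chromatic number of a Steiner triple system of order $v$. It is known that $f(v)$ has order of magnitude $\sqrt{v/\log v}$.

We show that for all sufficiently large admissible $v$, the chromatic numbers of the Steiner triple systems of order $v$ are precisely $3,4,\ldots,f(v)$. When $v\equiv 3\pmod 6$, we show that each of these, except possibly $f(v)$, is also the chromatic number of a Kirkman triple system of order $v$. The main step is to prove that every Steiner triple system of order $v\equiv 3\pmod 6$, with $v$ large, can be made resolvable by changing only the triples through $v^{o(1)}$ points. Some open questions are posed at the end.
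\end{abstract}

\section{Introduction}

A {\em Steiner triple system} of order $v$, or STS$(v)$, is a pair $S=(V,\mathcal B)$, where $V$ is a set of $v$ {\em points} and $\mathcal B$ is a set of $3$-subsets of $V$, called {\em blocks}, such that any two points lie in a unique block. Such systems exist exactly for the {\em admissible} orders $v\equiv 1,3\pmod 6$. A set of blocks which partitions $V$ is a {\em parallel class}, and $S$ is {\em resolvable} if $\mathcal B$ can be partitioned into parallel classes. A resolvable STS$(v)$ with such a partition is a {\em Kirkman triple system}, or KTS$(v)$. These exist exactly when $v\equiv 3\pmod 6$~\cite{RCW}.

A set of points is {\em independent} if it contains no block. A {\em (weak) $\delta$-colouring} assigns one of $\delta$ colours to each point so that every colour class is independent. The {\em chromatic number} $\chi(S)$ is the least $\delta$ for which there is a $\delta$-colouring, and $S$ is then {\em $\delta$-chromatic}. The basic existence problem is to find the {\em chromatic spectrum} of each order $v$, that is, the set of $\delta$ for which there is a $\delta$-chromatic STS$(v)$; see~\cite{RC} and~\cite[Chapter~18]{CR} for surveys. Every STS$(v)$ with $v\geq 7$ needs at least three colours~\cite{CR}. The main general result is due to de~Brandes, Phelps and R\"odl.

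\begin{theorem}[\cite{dBPR}]\label{dBPR}
There is a constant $c$ such that a $\delta$-chromatic {\rm STS}$(v)$ exists for each $\delta\geq 3$ and each admissible $v\geq c\delta^2\log\delta$.
\end{theorem}

Let $f(v)$ denote the largest chromatic number of an STS$(v)$. Theorem~\ref{dBPR} and the work of Phelps and R\"odl~\cite{PR} give $f(v)=\Theta(\sqrt{v/\log v})$. However, the value of $f(v)$ is not known even asymptotically, and Theorem~\ref{dBPR} guarantees only a constant fraction of the integers up to $f(v)$. Our first result is that the spectrum has no gaps.

\begin{theorem}\label{main1}
For all sufficiently large admissible $v$, there exists a $\delta$-chromatic {\rm STS}$(v)$ if and only if $3\leq\delta\leq f(v)$.
\end{theorem}

Colourings of Kirkman triple systems were studied by Burgess, Cavenagh, Danziger and Pike~\cite{BCDP}. They constructed a $3$-chromatic KTS$(v)$ for each $v\equiv 3\pmod 6$ with $v\geq 9$, and infinitely many $\delta$-chromatic Kirkman triple systems for each $\delta\geq 4$. They conjectured that each fixed $\delta\geq 3$ occurs for all large orders. We show that resolvability removes at most one value from the entire spectrum.

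\begin{theorem}\label{main2}
For all sufficiently large $v\equiv 3\pmod 6$, the set of chromatic numbers of Kirkman triple systems of order $v$ is either $\{3,\ldots,f(v)-1\}$ or $\{3,\ldots,f(v)\}$.
\end{theorem}

In particular, Theorem~\ref{dBPR} holds for Kirkman triple systems, with a larger constant. This gives the conjecture of~\cite{BCDP} with a bound on $v$ that is best possible up to a constant factor.

We have no description of the systems with chromatic number $f(v)$, so the proofs must modify an arbitrary Steiner triple system while losing at most one colour. For $W\subseteq V$, let $S-W$ consist of the blocks of $S$ that are disjoint from $W$. If $W$ is independent in $S$, then it can be given a colour of its own, and so
\begin{equation}\label{lip}
S'-W=S-W\quad\Longrightarrow\quad \chi(S')\geq\chi(S)-1.
\end{equation}
Changing the chromatic number one step at a time is a familiar device for designs built for that purpose; see~\cite{dBPR,HP}. In Section~\ref{trades} we show how to rebuild the blocks through a small random set $W$ in any system. In Sections~\ref{switches}--\ref{resolving} we show that this can be done so as to make the system resolvable.

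\begin{theorem}\label{main3}
Let $\varepsilon>0$ and let $v\equiv 3\pmod 6$ be sufficiently large. For every {\rm STS}$(v)$ $S$ there are an independent set $W$ of at most $v^\varepsilon$ points and a resolvable {\rm STS}$(v)$ $S'$ on the same point set such that $S'-W=S-W$.
\end{theorem}

Note that $S$ itself need not have even one parallel class~\cite{BH}. The proof uses the absorption method. The closest earlier work is that of Montgomery~\cite{Mont} on large partial transversals in arbitrary Latin squares, and of Bowtell and Montgomery~\cite{BM} on decomposing random Latin squares into transversals. From these we take the idea of building an absorber out of pairs of matchings which cover almost the same points. We deduce Theorems~\ref{main1} and~\ref{main2} in Section~\ref{spectrum}, and Section~\ref{conclusion} contains some open questions.

Throughout Sections~\ref{trades}--\ref{resolving} we fix $0<\varepsilon\leq 1/100$ and an STS$(v)$ $S=(V,\mathcal B)$, where $v$ is large. Implied constants depend only on $\varepsilon$, and {\em with high probability} means with probability $1-o(1)$. We use the Chernoff and bounded differences inequalities, including their versions for sampling without replacement, without further comment. We write $x\circ y$ for the third point of the block of $S$ through $x$ and $y$, and set $x\circ x=x$. The {\em link} of a point $w$ is the matching formed by the pairs $xy$ for which $\{w,x,y\}$ is a block.

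\section{Trades on an independent set}\label{trades}

The aim of this section is to rebuild the blocks through a random set of points. We need the matrix form of Hoeffding's inequality.

\begin{theorem}[{\cite[Theorem~1.3]{Tropp}}]\label{tropp}
If $M_1,\ldots,M_k$ are independent random symmetric $v\times v$ matrices with mean zero and norm at most $1$, then $\|M_1+\cdots+M_k\|\geq x$ with probability at most $2v\exp(-x^2/(8k))$.
\end{theorem}

We also need an edge-colouring lemma, which is in the spirit of Hilton's amalgamation method~\cite{Hilton}.

\begin{lemma}\label{detach}
Let $k\geq 3$. Suppose that in a bipartite graph with parts $A$ and $B$, exactly $\binom k2$ vertices of $A$ have degree $k-2$ and all other vertices have degree $k$. Then there is a proper $k$-edge-colouring in which each pair of colours is missing at exactly one vertex.
\end{lemma}

\begin{proof}
Proper $k$-edge-colourings exist by K\"onig's theorem. Let $n(\alpha,\beta)$ be the number of vertices missing both $\alpha$ and $\beta$, and choose a colouring which minimises $\sum n(\alpha,\beta)^2$. Counting edges gives $|A|-|B|=k-1$, so each colour is missing at $k-1$ vertices. Hence, if the conclusion fails, there are distinct colours with $n(\alpha,\gamma)\geq 2$ and $n(\beta,\gamma)=0$.

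Each maximal path coloured with $\alpha$ and $\beta$ joins a vertex of $A$ missing some pair $\{\alpha,\xi\}$ to a vertex of $A$ missing some pair $\{\beta,\xi'\}$. Represent it by an arc from $\xi$ to $\xi'$. In the resulting directed multigraph, $\xi$ has out-degree $n(\alpha,\xi)$ and in-degree $n(\beta,\xi)$, and interchanging $\alpha$ and $\beta$ on a path reverses its arc. Since $\gamma$ has larger out-degree than in-degree, some directed path leads from $\gamma$ to a colour with larger in-degree than out-degree. Reversing this path decreases the sum of squares, which is a contradiction.
\end{proof}

Let $d=\lfloor v^\varepsilon\rfloor$. Fix a point $w_0$, choose $w_1,\ldots,w_{d-1}\in V$ independently and uniformly at random, and let $W=\{w_0,\ldots,w_{d-1}\}$. We say that a system $S'$ {\em mixes} an ordered pair $(w,w^*)$ if the link of $w$ in $S'$ shares at least $v/500$ edges with each of the links of $w$ and $w^*$ in $S$.

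\begin{lemma}\label{trade}
Let $C_1,C_2\subseteq V\setminus\{w_0\}$ be disjoint sets of size at most $v^{3/4}$. With high probability, $W$ is an independent set of $d$ points which is disjoint from $C_1\cup C_2$ and has the following property. For every set $\Pi$ of at most $\sqrt d$ disjoint ordered pairs from $W$, there are an {\rm STS}$(v)$ $S'$ on $V$ and a partition $W=W_1\cup W_2$ such that:
\begin{enumerate}
\item[a)] $S'-W=S-W$;
\item[b)] no block of $S'$ which meets $W$ lies in $C_1\cup W_1$ or in $C_2\cup W_2$;
\item[c)] $S'$ mixes every pair in $\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We remove matchings from the union of the links until it is bipartite, as in the work of Perkovi\'c and Reed~\cite{PeR} and Ferber and Jain~\cite{FJ} on $1$-factorisations.

Let $C=C_1\cup C_2$. With probability $1-O(d^4/v+d^2v^{-1/4})$, the points $w_j$ and $w_j\circ w_k$ ($j<k$) are all distinct and lie outside $C$. In particular, $W$ is independent. Let $U=V\setminus W$, let $\Sigma_w=\{w\circ w'\mid w'\in W\setminus\{w\}\}$ and let $\Sigma=\bigcup_{w\in W}\Sigma_w$. Let $G$ be the graph on $U$ whose edges are the pairs $xy$ with $x\circ y\in W$. The $\binom d2$ vertices of $\Sigma$ have degree $d-2$ and the others have degree $d$.

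With high probability, every vertex has at most ten neighbours in $C\cup\Sigma$. Indeed, for fixed $u$, the probability that five of the points $u\circ w_j$ with $j\geq 1$ lie in $C$ is at most $(2dv^{-1/4})^5=o(1/v)$. If $u\in U$ has five neighbours in $\Sigma$, then there are equations $u\circ w_j=w_k\circ w_l$ and $u\circ w_{j'}=w_{k'}\circ w_{l'}$ with $j\notin\{0,k,l\}$ and $j'\notin\{0,j,k,l,k',l'\}$. This has probability at most $d^6/v^2=o(1/v)$.

For $j\geq 1$, the permutation matrix of $x\mapsto w_j\circ x$ is symmetric and each of its entries has mean $1/v$. So by Theorem~\ref{tropp}, with high probability there are at most $d|Y||Y'|/v+d^{2/3}\sqrt{|Y||Y'|}$ edges of $G$ between any disjoint sets $Y$ and $Y'$ (compare~\cite{CM}). Fix $W$ with all these properties. Then:
\begin{enumerate}
\item[$(*)$] a bipartite subgraph of $G$ with two parts of size $h$ and minimum degree greater than $dh/(2v)+d^{2/3}$ has a perfect matching.
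\end{enumerate}
For otherwise Hall's theorem gives a subset $Y$ of one of the parts whose neighbourhood $Y'$ satisfies $|Y'|<|Y|$ and $|Y'|\leq h/2$, contrary to the bound on edges.

Choose a random set $A$ with $C\cup\Sigma\subseteq A\subseteq U$ and $|A|=(v-1)/2$, and let $B=U\setminus A$. Call the edges between $A$ and $B$ {\em crossing}. We may assume that each vertex has $(1/2+o(1))d$ neighbours in each part, and that the link of each $w\in W$ has $(1/4+o(1))v$ crossing edges. Since $|A|-|B|=d-1$, the degree sums of $A$ and $B$ are equal, so $G[A]$ and $G[B]$ have equally many edges.

A {\em $w$-factor} is a matching of $G$ which covers exactly $U\setminus\Sigma_w$. Suppose that a matching $F$ misses $\Sigma_w$ and has equally many edges in $G[A]$ and $G[B]$. Then it leaves equally many vertices of $A\setminus\Sigma_w$ and of $B$ uncovered, and we may try to complete it to a $w$-factor by applying $(*)$ to the unused crossing edges between these vertices. We construct edge-disjoint $w$-factors in this way. The counts below show that every vertex always retains at least $0.48d$ unused crossing edges.

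\step{Step 1.} For each $(w,w^*)\in\Pi$, select each crossing edge in the links of $w$ and $w^*$ with probability $1/100$. Discard the selected edges which meet $\Sigma_w$ or another selected edge. With high probability this leaves a matching $F_w$ which has at least $v/500$ edges from each link and covers at most $d/20$ neighbours of any vertex. Set these matchings aside until Step~3. They use at most $\sqrt d$ edges at each vertex.

\step{Step 2.} By Vizing's theorem and the usual balancing of colour classes, for some $q=(1/2+o(1))d$ each of $G[A]$ and $G[B]$ decomposes into $q$ matchings whose sizes differ by at most one. Each matching covers all but $o(v)$ vertices of its part, and each vertex is missed by $o(d)$ of the matchings in its part. Pair the matchings of $G[A]$ with matchings of $G[B]$ of the same size, and assign each pair to a different point $w\in W$ which is not yet in use.

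Call an edge assigned to $w$ {\em awkward} if it lies in $C$ or meets $\Sigma_w$. The awkward edges lie in $G[A]$, and there are $o(v)$ of them in all and $O(1)$ at each vertex. Within each pair of matchings, group the edges into {\em couples}, consisting of one edge from each part, so that all the partners of awkward edges are vertex-disjoint.

Let $\rho=10^{-6}$ and treat the $q$ points $w$ in turn. Postpone each couple of $w$ which has an awkward edge, postpone each other couple independently with probability $\rho$, and let $F$ consist of the remaining couples. With probability $1-e^{-\Omega(d)}$, the matching $F$ leaves $(\rho/2+o(1))v$ vertices of each part uncovered, and every vertex is joined by unused crossing edges to at least $0.47\rho d$ uncovered vertices outside $\Sigma_w$. So $(*)$ completes $F$ to a $w$-factor. With high probability each vertex lies in at most $\rho d$ postponed couples, and so this step uses at most $\rho d+o(d)$ crossing edges at each vertex.

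\step{Step 3.} Take two disjoint sets $W_1^0,W_2^0$, each of $\lfloor d/200\rfloor$ points of $W$ not yet in use. Assign the postponed couples to these points one at a time, using $W_2^0$ if the couple has an edge in $C_1$ and $W_1^0$ otherwise. Choose the point $w$ uniformly from those for which the couple misses $\Sigma_w$ and all couples already assigned to $w$. There are always at least $d/250$ choices. At most $\rho d^2$ couples meet the neighbourhood of a given vertex, so with high probability at most $500\rho d$ of them are assigned to any one point. Thus the matching assigned to each $w$ covers at most $d/20$ neighbours of any vertex.

Since $0.48d-d/20-10>d/4+d^{2/3}$, we can use $(*)$ to complete these matchings, and those of Step~1, to $w$-factors. This uses at most $d/100+\sqrt d$ crossing edges at each vertex.

\step{Step 4.} Let $W'$ be the set of points of $W$ which have no factor yet, and let $k=|W'|$; note that $k\geq 3$. All unused edges of $G$ are crossing. To the bipartite graph that they form, add each $w\in W\setminus W'$ on the side of $B$, and join it to $w\circ w'$ for every $w'\in W'$. The vertices $w\circ w'$ with distinct $w,w'\in W'$ now have degree $k-2$, and all other vertices have degree $k$. Apply Lemma~\ref{detach} with colour set $W'$.

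Let $S'$ consist of $S-W$ and the following blocks:
\begin{itemize}
\item $\{w,x,y\}$, for each edge $xy$ which lies in the $w$-factor or has colour $w$;
\item $\{w,w',u\}$, for each vertex $u$ which misses the colours $w,w'\in W'$;
\item $\{w,w',w\circ w'\}$, for distinct $w,w'\in W\setminus W'$.
\end{itemize}
Each pair of points is covered once, and (a) and (c) hold. Let $W_2=W_2^0$ and $W_1=W\setminus W_2$. Every edge of $G$ within $C_1$ was assigned to $W_2$, and every edge within $C_2$ to $W_1$. A block with two points in $W$ has its third point in $\Sigma$, which misses $C\cup W$. This gives (b).
\end{proof}

\section{Switches}\label{switches}

In this section we find small configurations which will move points from one parallel class to another. From now on, let
\[
t=\lfloor d^{1/1000}\rfloor,\qquad m=\lfloor t^{1/100}\rfloor,\qquad \lambda=v/t^{1/2},\qquad L=v/t^{1/3}.
\]

\begin{definition}
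Let $P$ and $P'$ be disjoint sets of points. A {\em $(P,P')$-switch} is a pair $(M,M')$ of disjoint sets of blocks such that $M$ partitions $P\cup N$ and $M'$ partitions $P'\cup N$, for some set $N$ disjoint from $P\cup P'$. We call $N$ the {\em interior}. An {\em obstacle of size $k$} is a set of at most $k$ points, together with a set of blocks of which at most $k$ pass through any point. A switch {\em avoids} an obstacle if none of its blocks or interior points belongs to the obstacle.
\end{definition}

When building a switch, we call a point or block {\em fresh} if it lies outside the given obstacle and has not yet appeared in the construction. A switch is fresh if its blocks and interior points are fresh.

\begin{lemma}\label{good}
Some of the points and blocks of $S$ can be designated as {\em good} so that:
\begin{enumerate}
\item[a)] all but $o(v)$ points are good, good blocks contain only good points, and each good point lies in $(1/2-o(1))v$ good blocks;
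\item[b)] for any two good blocks $\{a,x,x'\}$ and $\{a,y,y'\}$ and any obstacle of size $L/2$, there is an $(\{x,x'\},\{y,y'\})$-switch which consists of $O(1)$ good blocks and avoids the obstacle.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta=t^{-1/12}$ and fix an integer $\ell=O(1)$ with $v^{2/\ell}\leq t^{1/12}$. We declare pairs of intersecting blocks to have {\em failed}, one pair at a time. At any moment, a block is {\em damaged} if it lies in at least $\eta^{1/2}v$ failed pairs. A point is good if it lies in fewer than $\eta^{1/4}v$ damaged blocks, and a block is good if it is undamaged and its points are good. A new pair of good blocks $\{a,x,x'\}$, $\{a,y,y'\}$ may be declared to have failed if some obstacle of size $L$ is avoided by no $(\{x,x'\},\{y,y'\})$-switch of at most $4\ell$ currently good blocks. We record such an obstacle with the pair, and continue for as long as possible.

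Suppose that fewer than $\eta v^3$ pairs fail. Then at most $2\eta^{1/2}v^2$ blocks are damaged and all but $6\eta^{1/4}v$ points are good, which gives (a). For (b), choose a good block $\{a,z,z'\}$, with $z$ and $z'$ fresh, which forms a failed pair with neither of the given blocks. Then take the union of a fresh $(\{x,x'\},\{z,z'\})$-switch and a fresh $(\{z,z'\},\{y,y'\})$-switch.

Now suppose that at least $\eta v^3$ pairs fail. We obtain a contradiction by a counting argument due to Janzer~\cite{Janzer}. Form a graph on $V\times V$ in which each failed pair, labelled as above, gives one edge, joining $(x,y)$ to $(x',y')$. A step from $(x,y)$ along an edge is determined by any one of its {\em new points} $a,x',y'$, so the maximum degree is at most $v$. Let $N_k(p,q)$ be the number of walks of length $k$ from $p$ to $q$, and let $h_k=\sum_{p,q}N_k(p,q)^2$ be the number of closed walks of length $2k$. The average degree is at least $\eta v$, so $h_\ell\geq(\eta v)^{2\ell}$. H\"older's inequality for the eigenvalues gives
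\[
h_{\ell-1}\leq v^{2/\ell}h_\ell^{1-1/\ell}\leq t^{1/4}v^{-2}h_\ell .
\]

Say that a step {\em clashes} with an edge $e$ if one of its new points is among the five points of $e$, or if one of its new points or one of its two blocks lies in the obstacle recorded for $e$. We count the closed walks $p_0p_1\ldots p_{2\ell}$ in which the step from $p_1$ to $p_0$ clashes with an edge of $p_1\ldots p_{\ell+1}$. Let $\tau=vt^{-7/24}$. At most $\tau vh_{\ell-1}$ of them have $N_\ell(p_1,p_{\ell+1})\leq\tau N_{\ell-1}(p_{\ell+1},p_0)$, as we see by choosing $p_{\ell+1}\ldots p_{2\ell}$, then $p_1$, then the rest. The others number $O(Lh_\ell/\tau)$, as we see by choosing $p_1\ldots p_{\ell+1}$, then $p_0$ in $O(L)$ ways, then the rest. The total is $O(t^{-1/24}h_\ell)$.

Hence some closed walk has no such clash for any choice of starting point and direction. Let the blocks of its edges be $\{a_j,x_j,x_{j+1}\}$ and $\{a_j,y_j,y_{j+1}\}$ for $j\in\mathbb Z_{2\ell}$, where the pair with $j=0$ failed first. The $6\ell$ points $a_j,x_j,y_j$ are distinct. For $j\neq 0$, put the first block in $M$ and the second in $M'$ if $j$ is odd, and do the reverse if $j$ is even. This gives an $(\{x_0,x_1\},\{y_0,y_1\})$-switch which avoids the obstacle recorded for $j=0$. Its blocks were good when their own pairs failed, and so were good when the pair with $j=0$ failed. This is a contradiction.
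\end{proof}

We identify a set of points with its sum in $\mathbb Z^V$. For $g,g'\in\mathbb Z^V$, write $g\sim g'$ if $g-g'$ is a sum of $O(1)$ terms $\pm B$, where each $B$ is a good block. We will only ever add together a bounded number of these relations. Let $\wt(g)\in\{0,1,2\}$ be the sum of the coefficients of $g$ modulo $3$; it is preserved by $\sim$.

\begin{lemma}\label{short}
If $P$ and $P'$ are disjoint sets with $P\sim P'$, then every obstacle of size $O(\lambda)$ is avoided by a $(P,P')$-switch in $S$ with $O(1)$ blocks.
\end{lemma}

\begin{proof}
Write $P-P'=\sum_j\pm B_j$, and call the points of the blocks $B_j$ {\em old}. For each $B_j=\{a,y,z\}$, choose a fresh good block $\{a,y',z'\}$ with $y'$ and $z'$ fresh, and add it to the first half of a fresh $(\{y,z\},\{y',z'\})$-switch given by Lemma~\ref{good}. The result is a $(B_j,\emptyset)$-switch of good blocks, each containing at most one old point. Give its first half the sign of $B_j$ and its second half the opposite sign.

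The signed sum of all these blocks is $P-P'$. While some old point $b$ lies in both a positive block $\{b,x,x'\}$ and a negative block $\{b,y,y'\}$, replace these two blocks by a fresh $(\{x,x'\},\{y,y'\})$-switch, with its first half positive. This preserves the signed sum, and each point used which is not old still lies in exactly one block of each sign. When the process ends, the positive and negative blocks form the required switch.
\end{proof}

There may be sets $P$ with $\wt(P)=0$ for which $S$ has no $(P,\emptyset)$-switch; for example, in an affine space the points of $P$ would have to sum to zero. Mixed pairs will remove this obstruction. Fix an integer $s=O(1)$ with $(m/10)^{s-2}\geq v$. Define signs $\epsilon_1,\ldots,\epsilon_s$ by writing $g_s=\sum_k\epsilon_k\omega_k$, where formally $g_1=\omega_1$ and $g_k=-g_{k-1}-\omega_k$. An {\em alphabet} is a sequence of disjoint sets $\Omega_1,\ldots,\Omega_s$, each of at most $m$ good points, such that every good point $a$ satisfies $a\sim\sum_k\epsilon_k\omega_k$ for some $\omega_k\in\Omega_k$.

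\begin{lemma}\label{alphabets}
With high probability, $W$ contains $\lfloor(d-1)/(sm)\rfloor$ disjoint alphabets.
\end{lemma}

\begin{proof}
Take $s$ batches of $m$ random points, and let $\Omega_k$ consist of the good points in batch $k$. Since the points $w_j$ are distinct with high probability, it suffices to show that every good point is represented with probability $1-e^{-\Omega(m)}$. Let $A_1=\Omega_1$, which we may assume is non-empty. Let $A_k$ be the set of third points of good blocks through a point of $A_{k-1}$ and a point of $\Omega_k$. Every point of $A_s$ is represented.

Reveal batch $k$ one point at a time. While fewer than $v/10$ points of $A_k$ have been found, the next point gives at most $|A_{k-1}|$ new ones, and on average at least $0.8|A_{k-1}|$. So it gives at least $|A_{k-1}|/2$ with probability at least $1/2$. Hence $|A_k|\geq\min\{m|A_{k-1}|,v\}/10$ with probability $1-e^{-\Omega(m)}$, and we may assume that $|A_{s-1}|\geq v/10$. Each point of the last batch then puts a given good point in $A_s$ with probability at least $1/20$, and the result follows.
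\end{proof}

A {\em key} for a set $P$ is a list of $O(1)$ disjoint ordered pairs $(w,w^*)$ of good points of $W$ such that $P\sim\pm\sum(w-w^*)$. If $P\sim 0$, the empty list is a key. Any set $P$ of $O(1)$ good points with $\wt(P)=0$ has a key within any $2|P|$ disjoint alphabets in $W$. To see this, subtract $|P|/3$ copies of a good block, write the result as a sum of $|P|$ differences of good points, and represent each of the $2|P|$ points in its own alphabet.

\begin{lemma}\label{key}
Suppose that $S'-W=S-W$ and that $S'$ mixes each pair in a key for a set $P\subseteq V\setminus W$. Given an obstacle of size $O(\lambda)$ with no point in $W$, there is a $(P,\emptyset)$-switch in $S'$ with $O(1)$ blocks which avoids the obstacle and meets $W$ only in points of the key.
\end{lemma}

\begin{proof}
For each pair $(w,w^*)$ of the key, choose fresh blocks $e\cup\{w\}$ and $e^*\cup\{w\}$ of $S'$, where $e$ and $e^*$ consist of fresh points outside $W$, such that $e\cup\{w\}$ and $e^*\cup\{w^*\}$ are good blocks of $S$. This is possible because the pair is mixed. Then $w-w^*\sim e^*-e$.

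Suppose that $P\sim\sum(w-w^*)$. Lemma~\ref{short} gives a fresh $(P\cup\bigcup e,\bigcup e^*)$-switch $(M,M')$ which misses $W$, and hence lies in $S'$. Add the blocks $e^*\cup\{w\}$ to $M$ and the blocks $e\cup\{w\}$ to $M'$. For the other sign, interchange the roles of $e$ and $e^*$.
\end{proof}

\section{Constructing an absorber}\label{absorber}

In this section and the next, $v\equiv 3\pmod 6$ and $W$ is a fixed set satisfying the conclusions of Lemmas~\ref{trade} and~\ref{alphabets}. We index the intended parallel classes by $r=(v-1)/2$ {\em days}. A {\em cell} is a pair $(x,i)$, where $x$ is a point and $i$ is a day. A set $T$ of points which is {\em scheduled} on day $i$ covers the cells of $T\times\{i\}$. A schedule covers a set of cells {\em exactly} if it covers each of them once and covers no others. Our eventual aim is to schedule each block once so that the set of all cells is covered exactly.

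Let $n=3\lfloor v/(3t^2)\rfloor$ and $\mu=v/(2t^4)$. By a random choice, fix disjoint sets $X_1,\ldots,X_t$, each of $n$ good points outside $W$, such that for each $a$, every point outside $W\cup X_a$ lies in $(1+o(1))\mu$ blocks of $S$ whose other two points are in $X_a$. Partition the days as equally as possible into sets $I_1,\ldots,I_t$, with subscripts modulo $t$. Let $J_a=I_{a-1}\cup I_a$, and let $D_a$ be the union of the $m^3$ consecutive sets starting with $I_{a-1}$. The cells of the sets $X_a\times J_a$ are {\em reserved}.

Given integers $h_x$ for $x\in X_a$, a {\em pattern} is a subset of $X_a\times J_a$ which has $h_x$ cells at each point $x$ and a multiple of three cells on each day. We will construct a fixed set of blocks which can fill any pattern. We first do this with certain sets of points, called {\em tiles}, in place of blocks. Only a few tiles can be given keys. The proof therefore adds up the points of the pattern on each day, much as in binary addition with carries, so that keys are needed only for the digits of the total.

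\begin{lemma}\label{tiles}
There are disjoint sets $Z_1,\ldots,Z_t$, each of $O(n)$ good points outside $W\cup X_1\cup\cdots\cup X_t$, and for each $a$ a family $\mathcal T_a$ of $O(n)$ subsets of $X_a\cup Z_a$, called tiles, such that:
\begin{enumerate}
\item[a)] each tile has $O(1)$ points and weight $0$, each point lies in at most $m^2$ tiles, and all but at most $m^2$ tiles $T\in\mathcal T_a$ satisfy $T\sim 0$;
\item[b)] for any integers $h_x$ for which a pattern exists, there are integers $c_T$ and a set $Y_a\subseteq Z_a\times D_a$ such that, for every pattern $H$, the set $H\cup Y_a$ can be covered exactly by scheduling each $T\in\mathcal T_a$ on $c_T$ days of $D_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a good point $o$. A {\em value} is an expression $b-c+jo$, where $b$ and $c$ are good points and $j\in\{0,1,2\}$. We claim that every signed sum of $O(1)$ good points is equivalent under $\sim$ to a value. Indeed,
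\[
(b-c)+(b'-c')\sim (b\circ y)\circ(b'\circ y')-(c\circ y)\circ(c'\circ y')
\]
whenever the six products come from good blocks, which holds for almost all $y$ and $y'$. Also $3o\sim(o-y)+(o-z)$ for a good block $\{o,y,z\}$. The claim follows.

For a good block $\{b,y,z\}$ we have $-b\sim y+z$. Applying this again to $y$ and $z$ shows that $b$ is equivalent to a set of four points. So for any value $g$ we can find non-empty sets of $O(1)$ good points equivalent to $g$ and to $-g$, while avoiding any given $O(v/t)$ points.

\step{Signals.} Fix $a$. A {\em signal} is a function $\sigma:J_a\to\{0,1\}$ which may depend on the pattern, but whose sum over $J_a$ does not. For $x\in X_a$, let $\sigma_x(i)=1$ if $(x,i)\in H$, and let $\sigma_x(i)=0$ otherwise. This is a signal. A function $J_a\to\{0,\ldots,k\}$ whose sum is independent of the pattern can be written as a sum of $k$ signals: go through the days in order, dealing out the units cyclically to the $k$ signals, as in a counting network~\cite{AHS}.

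We construct some linear equations between signals, each labelled with a value. We keep a list of {\em pending terms} $(\sigma,g)$, where $g$ is a value. Fix an alphabet. For each $x\in X_a$, write $x\sim\sum_k\epsilon_k\omega_k$ and start with $s$ terms $(\sigma_x,g)$, whose values are fixed representatives of the $-\epsilon_k\omega_k$. Terms arising from the same letter $\omega_k$ form a {\em pile}, so there are at most $sm$ piles.

While a pile with value $g$ has at least ten terms, remove ten of them, say with signals $\sigma_1,\ldots,\sigma_{10}$. Halve their sum, rounding alternately down and up on the days when it is odd. The result has a total independent of the pattern, and so is a sum of signals $\kappa_1,\ldots,\kappa_5$. There are then signals $\pi_1,\pi_2$ with
\begin{equation}\label{halve}
\sigma_1+\cdots+\sigma_{10}=2(\kappa_1+\cdots+\kappa_5)+\pi_1+\pi_2-1.
\end{equation}
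Label this equation with $g$. Return $(\pi_1,g)$ and $(\pi_2,g)$ to the pile, and put the five terms $(\kappa_j,g')$ on a successor pile, which has a fixed value $g'\sim 2g$. A pile which receives $N$ terms from outside produces at most $N/8$ equations and passes on at most $5N/8$ terms. So the process ends with $O(n)$ equations and with $N_0=O(m\log v)$ pending terms.

Consider the sum of $\wt(g)\sigma(i)$ over the pending terms, modulo $3$. Initially it is $-\sum_x\sigma_x(i)\equiv 0$, and each use of \eqref{halve} adds $\wt(g)$. So at the end it is a constant $\zeta\in\{0,1,2\}$ which does not depend on the day, the pattern or the numbers $h_x$. Hence there are new signals $\kappa'_j$ with
\begin{equation}\label{last}
\sum_{(\sigma,g)\text{ pending}}\wt(g)\,\sigma=3(\kappa'_1+\cdots+\kappa'_{N_0})+\zeta.
\end{equation}
Label this last equation with $o$.

\step{Tiles.} Regard a signal with coefficient $j$ as occurring $j$ times. In an equation labelled $g$, give each occurrence on the left a {\em left wire}, which is a set equivalent to $g$. Give each occurrence on the right a {\em right wire}, which is a set equivalent to $-g$. Add further wires, belonging to no signal, until the number of left wires minus the number of right wires is the constant term of the equation. Choose all wires, for all $a$, to be disjoint from each other and from $W\cup X_1\cup\cdots\cup X_t$. Let $Z_a$ be the union of the wires for $a$.

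For each signal $\sigma$, let the tile $T_\sigma$ be the union of its wires, together with $x$ if $\sigma=\sigma_x$. The other tiles are the unions of a left wire and a right wire of the same equation, and these are equivalent to $0$. By construction, $T_\sigma\sim 0$ unless $\sigma$ is some $\kappa'_j$ or has a term pending at the end. For these $O(m\log v)$ signals, the coefficients in \eqref{last} ensure that $\wt(T_\sigma)=0$. Each signal has $O(1)$ wires, each equation \eqref{halve} has $O(1)$ wires, and \eqref{last} has $O(m\log v)$. This proves (a).

\step{Scheduling.} Given a pattern $H$, schedule each $T_\sigma$ on the days with $\sigma(i)=1$. The number of these days is fixed, and the cells of $H$ are covered. Consider an equation with left wires $E_1,\ldots,E_p$ and right wires $F_1,\ldots,F_q$. On each day of $J_a$, the equation shows that equally many left and right wires are uncovered. Pair them arbitrarily and schedule the corresponding tiles. If $E_j\cup F_k$ is used $u_{jk}$ times, then $0\leq u_{jk}\leq|J_a|$, and the row and column sums of $(u_{jk})$ are independent of $H$.

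For each $(j,k)$ with $j,k\geq 2$, fix $|J_a|$ days of $D_a\setminus J_a$, using different days for different $(j,k)$. This is possible since $pq=O(m^2\log^2v)$. On $u_{jk}$ of these days schedule $E_j\cup F_1$ and $E_1\cup F_k$, and on the others schedule $E_j\cup F_k$ and $E_1\cup F_1$. The cells covered do not depend on $u_{jk}$. Now $E_j\cup F_k$ is used exactly $|J_a|$ times for all $j,k\geq 2$. The row and column sums are still independent of $H$, and hence so is the number of uses of every tile. Different equations have disjoint wires, so this may be done for all equations at once. This proves (b).
\end{proof}

For each tile not shown above to be equivalent to $0$, choose five keys, with all these keys disjoint. This requires $O(tm^2)$ alphabets, which Lemma~\ref{alphabets} provides. Let $\Pi$ be the set of all their pairs, so that $|\Pi|=O(tm^2)\leq\sqrt d$. {\em From now on, $S'$ is the system given by Lemma~\ref{trade} for this $\Pi$.}

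To replace tiles by blocks of $S'$ we use the Bene\v s network. Sorting networks play a similar role in the absorbers of M\"uyesser and Pokrovskiy~\cite{MP}.

\begin{theorem}[\cite{Benes}]\label{benes}
For each power of two $N\geq 4$ there is an acyclic digraph with $O(N\log N)$ nodes, in-degrees and out-degrees at most two, $N$ sources and $N$ sinks, in which any $k$ sources can be joined to any $k$ sinks by vertex-disjoint paths.
\end{theorem}

Let $Z=W\cup\bigcup_a(X_a\cup Z_a)$, so that $|Z|=O(v/t)$. Call the points outside $Z$ {\em ordinary}.

\begin{lemma}\label{absorb}
Let $R$ be a set of blocks with $O(\lambda)$ through each point. Let $Q$ be a set of cells at ordinary points, with $O(\lambda)$ at each point and on each day. Fix integers $h_x$ such that a pattern exists for every $a$. Then there are a set $\mathcal A$ of blocks of $S'$, disjoint from $R$, and a set $Y$ of unreserved cells, disjoint from $Q$, such that:
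\begin{enumerate}
\item[a)] $Y$ has $O(\lambda)$ cells at each point and on each day;
\item[b)] for any patterns $H_a\subseteq X_a\times J_a$, the blocks of $\mathcal A$ can be scheduled, once each, so as to cover $Y\cup H_1\cup\cdots\cup H_t$ exactly.
\end{enumerate}
\end{lemma}

\begin{proof}
We first describe the configurations, and then show that they can be chosen disjointly.

\step{Tokens.} Suppose that we are given a tile $T$, a list of days $i_1,\ldots,i_k$ with $k\leq 3$, and a further {\em spare} day. Choose a set $M_0$ of disjoint good blocks missing $W$, one through each point of $T$, and let $P$ be the set of their other points. Then $P\sim-T$, so a key for $T$ is a key for $P$. For $1\leq j\leq k$, use Lemma~\ref{key} to choose a $(P,\emptyset)$-switch $(M_j,M'_j)$ with interior $N_j$. We require all blocks to be distinct and the sets $T,N_1,\ldots,N_k$ to be disjoint. These blocks form a {\em token}.

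For any $j$, we may schedule $M_0\cup M'_j$ on day $i_j$, each $M_l$ with $l\neq j$ on day $i_l$, and $M_j\cup\bigcup_{l\neq j}M'_l$ on the spare day. We call this {\em sending} the token to $i_j$. It covers $T\times\{i_j\}$ together with a set of {\em private} cells which does not depend on $j$. The private cells are those of $P\cup N_l$ on each day $i_l$, and those of $P\cup N_1\cup\cdots\cup N_k$ on the spare day.

\step{Networks.} For each $T\in\mathcal T_a$, take a digraph from Theorem~\ref{benes} with $|D_a|\leq N<2|D_a|$. Delete all but $c_T$ sources and all but $|D_a|$ sinks. Label the sinks with the days of $D_a$, and label the internal nodes with distinct days outside $D_a$. Give each source and each internal node a token for $T$, whose list consists of the label of that node, if any, and the labels of its out-neighbours.

Given any $c_T$ days of $D_a$, join the sources to the corresponding sinks by disjoint paths. Send each token on a path to the label of the next node, and send every other token to the label of its own node. Then $T$ is covered once on each of the given days, and once on the label of each internal node. Let $Y$ consist of the sets $Y_a$, all private cells, and the cells of each tile on the labels of its internal nodes. Provided that these sets of cells are disjoint and unreserved, and the tokens have no blocks in common, (b) follows from Lemma~\ref{tiles}.

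\step{Disjointness.} Initially, mark the cells of $Q$ and of the sets $(X_a\cup Z_a)\times D_a$. There are $O(\lambda)$ of these at each point and on each day. Treat the tiles in turn, and mark each further cell as it is put in $Y$. Call a point or day {\em heavy} once it has received $\lambda$ of these further marks. Each tile needs at most $m^4v/t$ tokens and there are $O(tn)$ tiles. So there are $O(m^4v^2/t^2)$ further marks in all, and there are never more than $\lambda$ heavy points or days. We maintain the property that every point and day has $O(\lambda)$ marks and every point lies in $O(\lambda)$ chosen blocks.

For $T\in\mathcal T_a$, choose the labels of the internal nodes and the spare days to be distinct days outside $D_a$ which are not heavy and have no marked cell at a point of $T$. Only $O(\lambda)$ days are excluded. Mark the cells of $T$ on these labels. If $T$ has five keys, assign one to each of its switches, so that switches get different keys if they belong to the same token or to the same day of a list. This can be done greedily, since a list has at most three days and a day is in at most three lists. Keys of different tiles are disjoint, so no cell at a point of $W$ will be used twice.

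Now build the tokens one at a time. Apart from the points of $T$ and its keys, avoid $W$, the heavy points, and the points with a marked cell on one of the at most four days concerned. Also avoid $R$ and all blocks already chosen. This is an obstacle of size $O(\lambda)$, so Lemmas~\ref{good}(a) and~\ref{key} provide the token.

A heavy point is subsequently used only as a point of a tile or a key, which accounts for $O(m^6v/t)\leq\lambda$ marks and blocks. A heavy day is subsequently used only as the label of a sink, which accounts for $O(m^3n)\leq\lambda$ marks. Thus the property is maintained, and (a) holds.
\end{proof}

\section{Kirkman triple systems from Steiner triple systems}\label{resolving}

In this section we show that $S'$ is resolvable, and so prove Theorem~\ref{main3}. We use two results from the literature. The first is a special case of a theorem of Ehard, Glock and Joos, and the second is the Lopsided Local Lemma for bijections.

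\begin{theorem}[{\cite[Theorem~1.2]{EGJ}}]\label{nibble}
Let $\Delta$ be sufficiently large. Consider a $4$-uniform hypergraph with maximum degree at most $\Delta$ and at most $\Delta^4$ edges, in which any two vertices lie in at most one edge. Given at most $\Delta^2$ sets $E$ of edges, each of size at least $\Delta^{3/2}$, there is a matching which contains at least $(1-\Delta^{-1/1600})|E|/\Delta$ edges from each $E$.
\end{theorem}

\begin{theorem}[\cite{ES}; see {\cite[Theorem~1.1]{HS}}]\label{LLL}
Consider independent uniformly random bijections, and a family of events each of which prescribes the images of some elements. Call two events adjacent if they involve a common element of the domain or of the range of one of the bijections. Suppose that each event has probability at most $q$ and is adjacent to at most $k$ events, including itself. If $4qk\leq 1$, then with positive probability none of the events occurs.
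\end{theorem}

\begin{lemma}\label{resolve}
The system $S'$ is resolvable.
\end{lemma}

\begin{proof}
Let $R_a$ be the set of blocks with two points in $X_a$ and an ordinary third point, called the {\em apex}. Discard at most two of them so that $3$ divides $|R_a|$. Let $R=\bigcup_aR_a$, and let $R_{x,a}$ be the set of blocks of $R_a$ with apex $x$. Thus $|R_{x,a}|=(1+o(1))\mu$.

If $y\in X_a$ lies in $k_y$ blocks of $R$, set $h_y=|J_a|-k_y$. Note that $k_y\leq n$. To see that a pattern exists, take $k_y$ copies of each $y\in X_a$. Their number is $2|R_a|$, which is a multiple of three and exceeds $3n$, so they can be split into triples of distinct points. As $|J_a|>3n$, these triples can be scheduled greedily on days of $J_a$ without overlap. The uncovered cells of $X_a\times J_a$ form a pattern.

For each ordinary $x$ and each $a$, choose $|R_{x,a}|$ cells of $\{x\}\times I_a$ uniformly at random, and let $Q$ be the set of chosen cells. Each cell at an ordinary point is chosen with probability $(1+o(1))p$, where $p=t^{-3}$. So we may fix $Q$ with at most $\lambda$ cells at each point and on each day, and such that:
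\begin{enumerate}
\item[(i)] any three ordinary points have cells of $Q$ on at least $p^3v/4$ common days;
\item[(ii)] any two days have cells of $Q$ at $p^2v/2$ or more common points;
\item[(iii)] for each $y\in X_a$ and each day $i$, at most $2pn$ blocks of $R$ through $y$ have an apex $x$ with $(x,i)\in Q$.
\end{enumerate}

Take $\mathcal A$ and $Y$ from Lemma~\ref{absorb}. By part (b) of that lemma, $Y$ has a multiple of three cells on each day. Call a block of $S'$ {\em free} if it is not in $\mathcal A\cup R$ and has not yet been scheduled. Call a cell free if it is unreserved, is not in $Y\cup Q$, and has not yet been covered. By Lemma~\ref{absorb}(b) and the choices of $h_y$ and $Q$,
\begin{equation}\label{balance}
\text{each point has equally many free blocks and free cells.}
\end{equation}
This remains true as free blocks are scheduled on free cells.

\step{Step 1: the points of $Z$.} Treat the points $z\in Z$ in turn. Join a free block through $z$ to a free cell $(z,i)$ if its other two cells on day $i$ are also free. Since $|Z|\leq\lambda$, each untreated point and each day has $O(\lambda)$ cells which are not free. So this bipartite graph has equal parts of size $r-O(\lambda)$, and each vertex has $O(\lambda)$ non-neighbours in the other part. It therefore has a perfect matching, and we schedule the blocks accordingly. Afterwards no point of $Z$ has a free block or cell. Each ordinary point and each day still has $O(\lambda)$ cells which are not free.

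\step{Step 2: a fractional schedule.} This step is a form of regularity boosting; compare~\cite{GKLO}. Call $(B,i)$ {\em allowed} if the block $B$ and its three cells on day $i$ are free. Each free block and each free cell belongs to $(1-O(\gamma))r$ allowed pairs, where $\gamma=\lambda/v=o(1)$. We claim that the allowed pairs can be given weights $\psi(B,i)=(1+O(\gamma))/r$ which sum to $1$ at every free block and every free cell.

Start by dividing weight $1$ equally among the allowed pairs of each free block. Let $e(x,i)$ be $1$ minus the total weight at $(x,i)$ if this cell is free, and $0$ otherwise. Its maximum absolute value $\|e\|$ is $O(\gamma)$, and \eqref{balance} gives $\sum_ie(x,i)=0$ for every $x$. For every block $B$ of $S'$ and every day $i$, define
\[
\bar e(i)=\frac1v\sum_{x\in V}e(x,i),\qquad \phi(B,i)=\sum_{x\in B}e(x,i)-2\bar e(i).
\]
Then $\sum_i\phi(B,i)=0$. Since $S'$ is a Steiner triple system,
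\[
\sum_{B\ni x}\phi(B,i)=(r-1)e(x,i)+\bar e(i).
\]
For a free block $B$, the average $\phi_B$ of $\phi(B,i)$ over its allowed days is $O(\gamma\|e\|)$. Add $(\phi(B,i)-\phi_B)/r$ to the weight of each allowed pair. This preserves the total at each block, changes each weight by $O(\|e\|/r)$, and leaves an error of $O(\gamma\|e\|)$ at each cell. Repeating this correction and passing to the limit proves the claim.

\step{Step 3: the free blocks.} Retain each allowed pair independently with probability $r\psi(B,i)/2$, and regard it as an edge consisting of one block and three cells. We may assume that all degrees in the resulting hypergraph lie within $v^{2/3}$ of $r/2$. Apply Theorem~\ref{nibble} with $\Delta=r/2+v^{2/3}$, taking as the sets $E$ the edges involving a given ordinary point and the edges involving a given day. Schedule the blocks of the matching. Then each point has at most $\theta=v^{1-1/2000}$ free blocks and free cells, and each day has at most $\theta$ free cells. Note that $\theta\leq v/t^{50}$.

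Schedule the remaining free blocks one at a time on uncovered cells of $Q$, avoiding any day which has already received $p^2v/100$ of them. Of the days given by (i), at most $3\theta+100\theta/p^2<p^3v/4$ are excluded, so this is possible.

\step{Step 4: dividing the holes.} Only the blocks of $\mathcal A\cup R$ remain unscheduled. Call a cell a {\em hole} if it is uncovered, unreserved and not in $Y$. All holes are at ordinary points, and by \eqref{balance} there are $\sum_a|R_{x,a}|$ at the point $x$. The number of holes on each day is a multiple of three, because this is true of $v$ and of the numbers of covered cells, reserved cells and cells of $Y$. By (ii), any two days have holes at $p^2v/4$ or more common points.

Let $q_{x,a}$ be the number of holes in $\{x\}\times I_a$. Define
\[
b_{x,0}=3\lfloor\mu/6\rfloor,\qquad b_{x,a}=b_{x,a-1}+q_{x,a}-|R_{x,a}|\quad(1\leq a\leq t).
\]
Then $b_{x,t}=b_{x,0}$ and $b_{x,a}=\mu/2+O(\theta)$. By induction on $a$, the sum $\sum_xb_{x,a}$ is a multiple of three. Give {\em type} $a+1$ to a random set of $b_{x,a}$ holes in $\{x\}\times I_a$, and type $a$ to the others. Then $x$ has exactly $|R_{x,a}|$ holes of type $a$, and they all lie on days of $J_a$.

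We may assume that for any distinct $i,i'\in I_a$ there are at least ten points $x$ such that $(x,i)$ is a hole of type $a+1$ and $(x,i')$ is a hole of type $a$. Go through the days of $I_a$ in order. By exchanging the types of at most two such pairs of holes on the current day and the next, make the number of holes of type $a+1$ on the current day a multiple of three. On the last day this holds automatically. Now every day has a multiple of three holes of each type.

\step{Step 5: the blocks of $R$ and $\mathcal A$.} For each $x$ and $a$, schedule $R_{x,a}$ using a uniformly random bijection to the holes of type $a$ at $x$. For any two blocks of $R_a$ which share a point of $X_a$, and any day $i$, we wish to avoid the event that both are scheduled on day $i$. The two blocks have different apexes, so this event has probability $O(\mu^{-2})$. By (iii), the assignment of a given block to a given hole occurs in at most $2(2pn+\theta)=O(\mu/t)$ events. So each event is adjacent to $O(\mu^2/t)$ events, and Theorem~\ref{LLL} shows that they can all be avoided.

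All holes are now covered. Let $H_a$ be the set of uncovered cells of $X_a\times J_a$. It has $h_y$ cells at each point $y$. On each day, its size is $n$ minus twice the number of holes of type $a$, which is a multiple of three. So each $H_a$ is a pattern, and Lemma~\ref{absorb}(b) completes the schedule.
\end{proof}

Combining Lemmas~\ref{trade}, \ref{alphabets} and~\ref{resolve}, and taking $\Pi=\emptyset$ when $v\equiv 1\pmod 6$, we obtain the following theorem.

\begin{theorem}\label{rebuild}
Let $\varepsilon>0$ and let $S$ be an {\rm STS}$(v)$, where $v$ is sufficiently large. Let $C_1$ and $C_2$ be disjoint sets of at most $v^{3/4}$ points, and let $w_0\notin C_1\cup C_2$. Then there are an independent set $W$ of at most $v^\varepsilon$ points which contains $w_0$ and misses $C_1\cup C_2$, a partition $W=W_1\cup W_2$, and an {\rm STS}$(v)$ $S'$ on the same point set such that:
\begin{enumerate}
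\item[a)] $S'-W=S-W$;
\item[b)] no block of $S'$ which meets $W$ lies in $C_1\cup W_1$ or in $C_2\cup W_2$;
\item[c)] $S'$ is resolvable if $v\equiv 3\pmod 6$.
\end{enumerate}
\end{theorem}

Theorem~\ref{main3} is the case $C_1=C_2=\emptyset$.

\section{The chromatic spectrum}\label{spectrum}

We now prove Theorems~\ref{main1} and~\ref{main2}, beginning with the large chromatic numbers.

\begin{lemma}\label{high}
Let $v$ be a sufficiently large admissible integer and let $v^{1/4}+1\leq\delta<f(v)$. Then there is a $\delta$-chromatic {\rm STS}$(v)$, which is resolvable if $v\equiv 3\pmod 6$.
\end{lemma}

\begin{proof}
Start with an $f(v)$-chromatic system $S_0$, coloured with the colours $1,\ldots,f(v)$. Suppose that we have a coloured system $S_j$ in which some point $w_0$ has colour greater than $\delta$. Let $C_1$ and $C_2$ be the two smallest of the first $\delta$ colour classes. Each has size at most $v/(\delta-1)\leq v^{3/4}$. Let $S_{j+1}$ be the system given by Theorem~\ref{rebuild}, and recolour $W_1$ and $W_2$ with the colours of $C_1$ and $C_2$, respectively. By (a) and (b), no block of $S_{j+1}$ is monochromatic.

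The number of points with colour greater than $\delta$ decreases at each step, so we eventually reach a $\delta$-colourable system. Let $S_j$ be the first such system. Then $j\geq 1$, and $\chi(S_j)=\delta$ by \eqref{lip}. By (c), $S_j$ is resolvable if $v\equiv 3\pmod 6$.
\end{proof}

For small chromatic numbers we use frames. A {\em Kirkman frame} consists of a set of points partitioned into {\em groups}, and a set of triples which covers each pair from different groups once and no other pair. It is further required that the triples can be split into classes, each of which partitions the complement of a group. The frame has {\em type} $g^kh^1$ if it has $k$ groups of size $g$ and one of size $h$. Its chromatic number is defined as for Steiner triple systems. We use the standard inflation and filling constructions of Stinson~\cite{Stinson}, and the following special case of a known existence theorem.

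\begin{theorem}[\cite{GRS}; see {\cite[Theorem~3.3]{BCDP}}]\label{frames}
Let $g\in\{2,4,6\}$ and $k\geq 4$. If $gk\equiv 0\pmod 3$, $h\equiv g\pmod 6$ and $0<h\leq g(k-1)/2$, then there is a Kirkman frame of type $g^kh^1$.
\end{theorem}

\begin{lemma}\label{triple}
If a Kirkman frame on $N$ points has chromatic number $\delta_0$, then there is a $\delta$-chromatic {\rm KTS}$(3N+3)$ whenever $3\leq\delta\leq\delta_0$.
\end{lemma}

\begin{proof}
Let $X$ be the point set of the frame. The construction in~\cite[Theorem~3.4]{BCDP}, with ingredients from~\cite[Theorem~1.2]{BCDP}, gives a $3$-chromatic KTS$(3N+3)$ on $X\times\mathbb Z_3$ and three further points. In it, each triple $B=\{x,y,z\}$ of the frame is replaced by nine blocks forming a resolvable transversal design with groups $\{x\}\times\mathbb Z_3$, $\{y\}\times\mathbb Z_3$ and $\{z\}\times\mathbb Z_3$. Each parallel class of this design lies within a parallel class of the system.

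Interchanging two points of $\{z\}\times\mathbb Z_3$ within these nine blocks therefore gives another Kirkman triple system. By \eqref{lip}, it changes the chromatic number by at most one. At most one such interchange is needed to make $B\times\{0\}$ a block. After doing this for each $B$ in turn, we have a system which contains a copy of the frame, and so has chromatic number at least $\delta_0$. Every value from $3$ to $\delta_0$ occurs along the way.
\end{proof}

\begin{lemma}\label{low}
For all sufficiently large $v\equiv 3\pmod 6$ and all $\delta$ with $3\leq\delta\leq v^{1/3}$, there is a $\delta$-chromatic {\rm KTS}$(v)$.
\end{lemma}

\begin{proof}
Let $N=(v-3)/3$, which is even. The products $w(u-1)$ with $w\in\{1,3,5\}$ and $u\equiv 3\pmod 6$ take every even residue modulo $12$. So we may choose such $w$ and $u$ for which $h=w(u-1)$ satisfies $h\equiv N\pmod{12}$ and $N/5\leq h\leq N/4$.

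By Theorem~\ref{main3} and \eqref{lip}, there is a KTS$(u)$ with chromatic number at least $f(u)-1$. Deleting a point gives a Kirkman frame on $u-1$ points with chromatic number at least $f(u)-2$. This exceeds $v^{1/3}$, by Theorem~\ref{dBPR}. Inflate the frame using the resolvable transversal design with blocks $(i,j,i+j)$ for $i,j\in\mathbb Z_w$. Since $(0,0,0)$ is a block, the resulting frame on $h$ points contains a copy of the original one.

Choose $g\in\{2,4,6\}$ with $g\equiv h\pmod 6$. Theorem~\ref{frames} gives a Kirkman frame of type $g^{(N-h)/g}h^1$. Fill its group of size $h$ with the frame just constructed, and apply Lemma~\ref{triple}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main1} and~\ref{main2}]
Every STS$(v)$ with $v\geq 7$ has chromatic number between $3$ and $f(v)$, and $f(v)$ is attained by definition. Lemma~\ref{high} gives the values with $v^{1/4}+1\leq\delta<f(v)$ in both theorems. The smaller values are given by Theorem~\ref{dBPR} for Steiner triple systems, and by Lemma~\ref{low} for Kirkman triple systems.
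\end{proof}

\section{Conclusion}\label{conclusion}

For large orders, Theorems~\ref{main1} and~\ref{main2} reduce both spectrum problems to finding the single number $f(v)$, apart from one undecided value in the resolvable case.

\begin{question}
Is there an $f(v)$-chromatic {\rm KTS}$(v)$ for all sufficiently large $v\equiv 3\pmod 6$?
\end{question}

Our proofs require $v$ to be very large. In particular, they do not decide whether there is a $4$-chromatic KTS$(21)$, which is asked in~\cite{BCDP}.

\begin{question}
Are the chromatic spectra of Steiner and Kirkman triple systems intervals for every order?
\end{question}

The set $W$ in Theorem~\ref{main3} cannot always be empty, but we know of no reason why its size should have to grow with $v$.

\begin{question}
Does Theorem~\ref{main3} hold with $v^\varepsilon$ replaced by an absolute constant?
\end{question}

Finally, Horsley and Pike~\cite{HP} constructed block designs with any fixed block size $k\geq 4$ and any fixed chromatic number $\delta\geq 2$, for all large admissible orders. One may ask whether the spectrum has no gaps in that setting too. Our approach would need an analogue of Lemma~\ref{trade} in which the links are $(k-1)$-uniform.

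\end{document}
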